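\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Invariant measures of ball bearings]{Spherical and planar ball bearings -- invariant measures from the conservation of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37J60, 70F25, 70E40}
\keywords{Nonholonomic dynamics; ball bearings; invariant measure; energy integral}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dragovi\'c, Gaji\'c, and Jovanovi\'c that the spherical ball bearing has an invariant measure, for any number of balls with arbitrary spins. The Liouville equation for the density is obtained by applying a Laplace operator in the momenta to the law of conservation of energy. For the planar bearing, the energy provides coordinates in which the system is Hamiltonian with one degree of freedom. This gives both its invariant measure and its integrability by quadratures.
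\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the \emph{spherical ball bearing}: $n$ homogeneous balls roll without slipping between a fixed sphere and a concentric moving sphere with an arbitrary inertia operator. We also study the \emph{planar ball bearing}, where two parallel planes take the place of the spheres. Both systems were introduced by Dragovi\'c, Gaji\'c, and Jovanovi\'c \cite{DGJ1}. Their main result is an explicit invariant measure for the spherical bearing \cite[Theorem 5.1]{DGJ1}. They also showed that the planar bearing has an invariant measure and is solvable by quadratures \cite[Theorem 6.2]{DGJ1}. We prove both statements, with the same densities, starting from the laws of mechanics.

Densities of this kind go back to Chaplygin \cite{Ch} for a ball on a plane and to Yaroshchuk \cite{Ya} for a ball on a sphere. They also occur in Fedorov's L+R systems (see \cite{FJ}). The proof in \cite{DGJ1} adapts Jovanovi\'c's proof for modified L+R systems \cite{Jo}, and the sequel \cite{DGJ2} refers back to it. In that proof the system is extended to $\R^{3n+3}$ and solved for the angular acceleration by means of a commutator equation for the inertia operator. Matrix identities then give the symmetric part of the Jacobian and the divergence, and the measure is restricted back to the phase space. General criteria for invariant measures are given in \cite{ZB, FGM}.

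Our argument needs neither these steps nor the general criteria. It rests on the observation that \emph{the Liouville equation is the Laplacian, in the momenta, of the energy equation} (Lemma \ref{key}). The particular form of the inertia operator matters only through the fact that energy is conserved.

Section \ref{s2} describes the spherical bearing. In Section \ref{s3} we obtain the reduced equations of \cite{DGJ1} by the classical device of taking moments about the contact point, as in \cite{Ch}. Section \ref{s4} contains the proof of the main statement, Theorem \ref{main}, and uses nothing but the reduced equations. The planar problem is treated in Section \ref{s5}.

\section{Rolling of $n$ balls between two concentric spheres}\label{s2}

The fixed sphere $\mathbf S_0$ has center $O$ and radius $R$. The sphere $\mathbf S$, of radius $R+2r$, rotates about $O$ and has a positive definite inertia operator $I$. Its attitude is $\mathbf g\in SO(3)$, and its angular velocity in the fixed frame is $\vec\omega$. The ball $\mathbf B_i$, $i=1,\dots,n$, has radius $r$, mass $m_i$, central moment of inertia $I_i$, attitude $\mathbf g_i$, and angular velocity $\vec\omega_i$ in the fixed frame. Its center is at $(R+r)\vec\gamma_i$, $|\vec\gamma_i|=1$, and has velocity $\vec v_i=(R+r)\dot{\vec\gamma}_i$. There are no external forces. Following \cite{DGJ1}, put
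\[
\varepsilon=\frac{R}{2R+2r},\quad \delta=\frac{R+2r}{2r},\quad
\vec\Omega=\mathbf g^{-1}\vec\omega,\quad \vec\Gamma_i=\mathbf g^{-1}\vec\gamma_i,\quad
c_i=\langle\vec\omega_i,\vec\gamma_i\rangle .
\]

The absence of slipping on $\mathbf S_0$ and on $\mathbf S$ means that
\begin{equation}\label{con}
\vec v_i=r\vec\omega_i\times\vec\gamma_i,\qquad
\vec v_i+r\vec\omega_i\times\vec\gamma_i=(R+2r)\vec\omega\times\vec\gamma_i,
\end{equation}
or, equivalently,
\begin{equation}\label{vel}
\vec v_i=r\delta\,\vec\omega\times\vec\gamma_i,\qquad
\vec\omega_i=c_i\vec\gamma_i+\delta\,\vec\gamma_i\times(\vec\omega\times\vec\gamma_i).
\end{equation}

Thus a state of the system consists of the attitudes $\mathbf g,\mathbf g_i$ and the variables $\vec\Omega,\vec\Gamma_i,c_i$. The group $SO(3)^{n+1}$ of changes of the fixed frame and of the frames of the balls acts simply transitively on the attitudes and does not affect $\vec\Omega,\vec\Gamma_i,c_i$. The reduced phase space is therefore $\mathcal N\times\R^n\{c_1,\dots,c_n\}$, where
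\[
\mathcal N=\R^3\times(S^2)^n\{\vec\Omega,\vec\Gamma_1,\dots,\vec\Gamma_n\}.
\]

\section{The reduced system}\label{s3}

Let $D_i=\delta^2(I_i+m_ir^2)$ and $d_i=\delta I_ic_i$, and let $\mathbf E$ be the identity matrix. Define
\begin{equation}\label{def}
\mathbf I=I+\sum_{i=1}^nD_i\big(\mathbf E-\vec\Gamma_i\otimes\vec\Gamma_i\big),\qquad
\vec N=\sum_{i=1}^nd_i\vec\Gamma_i,\qquad \vec K=\mathbf I\vec\Omega+\vec N .
\end{equation}
The operator $\mathbf I$ is symmetric and positive definite.

\begin{thm}[{\cite[Theorem 4.1]{DGJ1}}]
The spins $c_i$ are first integrals. For fixed $c_1,\dots,c_n$, the motion on $\mathcal N$ is governed by
\begin{equation}\label{red}
\dot{\vec K}=\vec K\times\vec\Omega,\qquad
\dot{\vec\Gamma}_i=\varepsilon\,\vec\Gamma_i\times\vec\Omega,\qquad i=1,\dots,n.
\end{equation}
\end{thm}

\begin{proof}
Let $\vec F_i$ and $\vec G_i$ be the forces exerted on $\mathbf B_i$ by $\mathbf S$ and $\mathbf S_0$. In the fixed frame,
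\begin{gather*}
m_i\dot{\vec v}_i=\vec F_i+\vec G_i,\qquad
I_i\dot{\vec\omega}_i=r\vec\gamma_i\times(\vec F_i-\vec G_i),\\
\frac{d}{dt}\big(\mathbf gI\vec\Omega\big)=-2r\delta\sum_i\vec\gamma_i\times\vec F_i .
\end{gather*}
Here $\dot{\vec\omega}_i\perp\vec\gamma_i$, while $\dot{\vec\gamma}_i\perp\vec\omega_i$ by \eqref{con}. Hence $\dot c_i=0$.

Since $\dot{\vec\gamma}_i\times\vec v_i=0$, the angular momentum of $\mathbf B_i$ about its contact point with $\mathbf S_0$ satisfies
\begin{equation}\label{ell}
\vec\ell_i=I_i\vec\omega_i+m_ir\,\vec\gamma_i\times\vec v_i,\qquad
\dot{\vec\ell}_i=2r\,\vec\gamma_i\times\vec F_i .
\end{equation}
So the vector $\mathbf gI\vec\Omega+\delta\sum_i\vec\ell_i$ is constant. By \eqref{vel} it equals $\mathbf g\vec K$, which gives the first equation in \eqref{red}. Also by \eqref{vel}, $\dot{\vec\gamma}_i=(1-\varepsilon)\vec\omega\times\vec\gamma_i$. In the frame of $\mathbf S$ this is the second equation.
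\end{proof}

All $\vec\Gamma_i$ rotate with the same angular velocity, so balls that are initially apart never collide.

\section{The energy and an invariant measure}\label{s4}

Let $d\Omega$ be the Lebesgue measure on $\R^3\{\vec\Omega\}$, and let $\sigma$ be the product of the area forms on $(S^2)^n$.

\begin{thm}[{\cite[Theorem 5.1]{DGJ1}}]\label{main}
For every $n$ and all $c_1,\dots,c_n$, the flow of \eqref{red} on $\mathcal N$ preserves the measure $\sqrt{\det\mathbf I}\;d\Omega\wedge\sigma$.
\end{thm}

The proof is based on the following statement.

\begin{lem}\label{key}
Let $Y_1,\dots,Y_k$ be vector fields on a manifold $B$ that preserve a volume form $\sigma$. Let $H$ be a smooth function on $\R^k\{p\}\times B$ which is a polynomial of degree two in $p$, with positive definite Hessian $h=\partial^2H/\partial p^2$. Put
\[
\Omega_a=\frac{\partial H}{\partial p_a},\qquad V=\sum_{a=1}^k\Omega_aY_a .
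\]
If $V(H)=0$, then $V$ preserves the measure $\sqrt{\det h}\;dp\wedge\sigma$.
\end{lem}

\begin{proof}
Apply the operator $\Delta=\sum_{b,c}(h^{-1})_{bc}\,\partial^2/\partial p_b\partial p_c$ to the identity $\sum_a\Omega_aY_a(H)=0$. The factor $\Omega_a$ is affine in $p$, with $\partial\Omega_a/\partial p_b=h_{ab}$, so that $\Delta(\Omega_af)=2\,\partial f/\partial p_a+\Omega_a\Delta f$ for any $f$. The fields $Y_a$ commute with the derivatives in $p$. Therefore
\[
0=2\sum_aY_a(\Omega_a)+\sum_a\Omega_a\tr\big(h^{-1}Y_a(h)\big)=2\dv V+V(\ln\det h),
\]
where the divergence refers to $dp\wedge\sigma$. This is the Liouville equation for the density $\sqrt{\det h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use $p=\vec K$ as a variable in place of $\vec\Omega$. Since $dK\wedge\sigma=\det\mathbf I\;d\Omega\wedge\sigma$, the measure in question is $\nu=(\det\mathbf I)^{-1/2}dK\wedge\sigma$. The energy
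\[
H=\tfrac12\langle\mathbf I\vec\Omega,\vec\Omega\rangle=\tfrac12\big\langle\mathbf I^{-1}(\vec K-\vec N),\vec K-\vec N\big\rangle
\]
has gradient $\vec\Omega$ and Hessian $\mathbf I^{-1}$ with respect to $\vec K$. Write the vector field \eqref{red} as $W+V$, where $W$ moves only $\vec K$ and $V$ moves only the $\vec\Gamma_i$.

The field $W=\vec K\times\partial H/\partial\vec K$ is a cross product of two gradients, so it is divergence free. The density of $\nu$ does not depend on $\vec K$. Hence $W$ preserves $\nu$.

Next, $V=\sum_a\Omega_aY_a$, where the fields $Y_a\colon\dot{\vec\Gamma}_i=\varepsilon\vec\Gamma_i\times\vec{\mathbf e}_a$ generate rotations about the coordinate axes and so preserve $\sigma$. As $\dot{\vec\Gamma}_i\perp\vec\Omega$ in \eqref{red}, the field $V$ conserves the energy:
\[
V(H)=-\tfrac12\langle\dot{\mathbf I}\vec\Omega,\vec\Omega\rangle-\langle\dot{\vec N},\vec\Omega\rangle
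=\sum_i\big(D_i\langle\vec\Gamma_i,\vec\Omega\rangle-d_i\big)\langle\dot{\vec\Gamma}_i,\vec\Omega\rangle=0 .
\]
By Lemma \ref{key}, $V$ preserves $\nu$ as well.
\end{proof}

\begin{remark}
The proof uses no relation among the constants $\varepsilon$, $D_i$, $d_i$. It therefore applies to the equations of all four configurations of the bearing in \cite{DGJ2}. For $n=1$ and $d_1=0$ it gives the measures of Chaplygin and Yaroshchuk.
\end{remark}

\begin{remark}
The measure is written in the momentum variables already in \cite{Jo}, where the conservation of energy is noted as a separate fact. The computation in Lemma \ref{key} is analogous to the familiar contraction of the equation $\nabla_{(a}S_{bc)}=0$ for a Killing tensor, which gives $2\dv S+d\tr S=0$.
\end{remark}

\section{The planar system}\label{s5}

\subsection{Definition of the problem}
Now the balls roll between a fixed horizontal plane and a horizontal plane $\Sigma$ of mass $m$. Let $O$ be the center of mass of $\Sigma$, and let $I$ be its moment of inertia about the vertical through $O$. We write horizontal vectors as complex numbers, with $\langle a,b\rangle=\mathrm{Re}(\bar ab)$. Let $v=v_x+\ii v_y$ be the velocity of $O$, let $\omega$ be the angular velocity of $\Sigma$, and let $q_j$ be the vector from $O$ to the top of $\mathbf B_j$. In this section, as in \cite{DGJ1},
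\[
\delta_j=\frac{I_j+m_jr^2}{4r^2},\quad \delta=\sum_j\delta_j,\quad
N=N_1+\ii N_2=\sum_j\delta_jq_j,\quad M=\sum_j\delta_j|q_j|^2 .
\]
Let $n\ge2$ (for one ball see Remark \ref{one}). The points $q_j$ are distinct, so by the Cauchy--Schwarz inequality the motion takes place in
\[
\mathcal Q=\{(v,\omega,N,M)\in\R^6\mid\delta M>|N|^2\}.
\]

\subsection{The equations of motion}
The top of $\mathbf B_j$ has velocity $u_j=v+\ii\omega q_j$ and its bottom is at rest. With $\vec\gamma$ the upward unit vector, this gives
\[
\vec v_j=r\vec\omega_j\times\vec\gamma=\tfrac12u_j,\qquad \dot q_j=\tfrac12(\ii\omega q_j-v).
\]
Formula \eqref{ell} holds with $\vec\gamma_j=\vec\gamma$, and $\vec\ell_j\times\vec\gamma=2r\delta_ju_j$. Hence the horizontal part of the force exerted by $\Sigma$ on $\mathbf B_j$ is
\[
F_j=\delta_j\dot u_j=\delta_j\big(\dot v+\ii\dot\omega q_j-\tfrac12\omega(\omega q_j+\ii v)\big).
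\]
Substituting this into $m\dot v=-\sum F_j$ and $I\dot\omega=-\sum\langle\ii q_j,F_j\rangle$, and differentiating $N$ and $M$, we obtain the reduced system of \cite{DGJ1}:
\begin{equation}\label{pl}
\begin{aligned}
(m+\delta)\dot v+\ii\dot\omega N&=\tfrac12\omega(\omega N+\ii\delta v),&\qquad
\dot N&=\tfrac12(\ii\omega N-\delta v),\\
(I+M)\dot\omega+\langle\ii N,\dot v\rangle&=\tfrac12\omega\langle N,v\rangle,&
\dot M&=-\langle N,v\rangle .
\end{aligned}
\end{equation}

\subsection{Invariant measure and quadratures}
Let $\mathbb I$ be the Hessian, with respect to $(v_x,v_y,\omega)$, of the energy
\[
T=\tfrac12(m+\delta)|v|^2+\omega\langle\ii N,v\rangle+\tfrac12(I+M)\omega^2 .
\]

\begin{thm}[{\cite[Theorem 6.2]{DGJ1}}]
The system \eqref{pl} on $\mathcal Q$ has the first integrals
\[
P=f_1+\ii f_2=(m+\delta)v+\ii\omega N,\qquad f_3=\delta M-|N|^2,\qquad f_4=T .
\]
It preserves the measure $\sqrt{\det\mathbb I}\;dv_x\wedge dv_y\wedge d\omega\wedge dN_1\wedge dN_2\wedge dM$ and is solvable by quadratures.
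\end{thm}

\begin{proof}
The first row of \eqref{pl} gives $\dot P=0$, and the second column gives $\dot f_3=0$. The four equations together give $\dot T=(\frac12+\frac12-\frac12-\frac12)\,\omega^2\langle N,v\rangle=0$.

Complete the square in the energy:
\[
2T=\frac{|P|^2}{m+\delta}+J\omega^2,\qquad
J=I+M-\frac{|N|^2}{m+\delta}=I+\frac{f_3}{\delta}+\kappa|N|^2>0,
\]
where $\kappa=m/(\delta(m+\delta))$. It follows that $\det\mathbb I=(m+\delta)^2J$. It also follows that $w=\omega\sqrt J$ is a first integral, since $w$ is continuous and $w^2$ is conserved.

The change of variables $(N,M,\omega,v)\mapsto(N,f_3,w,P)$ is triangular and invertible, with Jacobian
\[
\delta\sqrt J\,(m+\delta)^2=\delta(m+\delta)\sqrt{\det\mathbb I}.
\]
In the new variables the measure is thus a constant multiple of the Lebesgue measure, and only $N$ changes in time. Put $\beta=\delta/(2m+2\delta)$ and $\alpha=\frac12+\beta$. Eliminating $v$ from $\dot N$, we get
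\[
\dot N=\ii\alpha\frac{w}{\sqrt J}N-\beta P=\ii\nabla_N\Psi,\qquad
\Psi=\frac{\alpha}{\kappa}\,w\sqrt J+\beta\langle\ii P,N\rangle .
\]
For fixed $f_3,w,P$ this is a Hamiltonian system in the $N$-plane. It preserves area, which proves the invariance of the measure. Each nonconstant solution runs along a level curve of $\Psi$, and the time is given by the quadrature $t=\int|dN|/|\nabla_N\Psi|$.
\end{proof}

\begin{remark}\label{one}
For $n=1$ we have $f_3\equiv0$, and the same proof applies with the coordinates $M$ and $f_3$ omitted.
\end{remark}

\begin{remark}
The passage to the level sets of $f_1,f_2,f_3$ is due to \cite{DGJ1}, and an explicit integration is carried out in \cite{DGJ2}. What the coordinate $w$ saves here is the computation of the divergence and the appeal to the Euler--Jacobi theorem.
\end{remark}

\end{document}
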